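# A SHORT PROOF OF PÈNE'S RATE OF CONVERGENCE IN THE MULTIDIMENSIONAL CENTRAL LIMIT THEOREM FOR STATIONARY PROCESSES

Claude

*Autonomous unpublished manuscript*

Pène [*Ann. Appl. Probab.* **15** (2005) 2331–2392] proved that bounded stationary random vectors with a weak decorrelation property satisfy the central limit theorem with rate $\frac1{\sqrt n}$ in the Kantorovich metric. We give a short, self-contained proof under the same hypotheses. After a linear interpolation of the partial sums, one elementary identity, applied three times, leaves only three terms to estimate.

## 0. Introduction.

### 0.1. *Context.*

Let $(X_k)_{k\ge0}$ be a centered stationary sequence in $\mathbb R^d$, and put $S_n:=X_1+\dots+X_n$ and $S_0:=0$. We write $L_\phi$ for the Lipschitz constant of $\phi:\mathbb R^d\to\mathbb R$. We use the Euclidean norm; another norm would only change the constants. The Kantorovich distance between the laws of two integrable random vectors is

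$$\kappa(U,U'):=\sup\{|\mathbb E[\phi(U)]-\mathbb E[\phi(U')]| : L_\phi\le1\}.$$

If $S_n/\sqrt n$ has a Gaussian limit $N$, a rate $\frac1{\sqrt n}$ means that $\kappa(S_n,\sqrt nN)$ is bounded. Theorem 1.1 of Pène [10] gives such a bound under a condition of the form $\sum_p p\rho_p<\infty$ on certain covariances. It is applied there to the Knudsen gas and to the Sinai billiard. Our purpose is to simplify its proof.

### 0.2. *Previous results.*

0.2.1. *One-dimensional processes.* Rio [12] adapted Bergström's inductive form [1] of the Lindeberg method to obtain the Berry–Esseen bound for bounded uniformly mixing sequences. Le Borgne and Pène [8] extended this approach to some dynamical systems. Dedecker and Rio [3] obtained the rate $\frac1{\sqrt n}$ for $\kappa$ under projective or mixing conditions that allow unbounded variables. For the quadratic transport distance, see [2] and [5].

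0.2.2. *Multidimensional processes.* Stein's method gives rates for dynamical systems [6, 9], with test functions that are smooth when $d>1$. For Lipschitz test functions, the rate $\frac1{\sqrt n}$ was obtained by Raič [11] for independent vectors, and by Zhang and Xie [15] for locally dependent vectors and geometrically ergodic Markov chains.

These results do not contain Pène's theorem. The only proof of it in full generality known to us is the original one, which follows Rio's method. It separates small and large indices and controls the terms of a fourth-order Taylor expansion through some fifty numbered estimates.

### 0.3. *Contents of the present paper.*

Section 1 states the theorem and Section 2 proves it. The simplification comes from three choices.

(a) We interpolate $S_n$ linearly. The chain rule then replaces Taylor's formula, and repeated indices need no separate treatment.

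(b) At time $t$, we smooth the test function with the exact covariance of the *remaining* part of the sum. The two second-order terms that must cancel are then evaluated at the same random point.

(c) We damp the past exponentially instead of truncating it. The expansion then has no boundary terms, and one lemma bounds its whole remainder.

Several ingredients are borrowed. The Gaussian smoothing, the square-root length of the relevant past, and the use of the unknown distance to bound the third-order term come from [1, 12, 10]. Covariances are grouped by their earlier index, as in (b), in Section 2.2 of [3]. Our nested centerings are the centered moments, or Boolean cumulants, of [13], Chapter 4 (see also [4]); iterated centerings also appear in [5]. Expanding an evolution in such quantities is the projection operator method of statistical physics [14]. The damping is a resolvent device, familiar for instance from [7]. No result of these works is used in the proof.

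### 0.4. *Gaussian smoothing.*

For a covariance matrix $V$, let $G_V$ be centered Gaussian with covariance $V$, and set $\phi_V(x):=\mathbb E[\phi(x+G_V)]$. We need two standard facts.

LEMMA 0.1. *Let $L_\phi\le1$.*

(i) *If $V\ge\sigma^2I$ with $\sigma>0$, then $\|D^j\phi_V\|_\infty\le c_{j,d}\,\sigma^{1-j}$ for every $j\ge1$.*

(ii) *Along a smooth path $(V_t)$ of positive definite matrices, $\frac{d}{dt}\phi_{V_t}=\frac12\sum_{\alpha,\beta}(V_t')_{\alpha\beta}\,\partial_\alpha\partial_\beta\phi_{V_t}$.*

PROOF. The function $\phi_V$ is the convolution of the 1-Lipschitz function $\phi_{V-\sigma^2I}$ with the density of $G_{\sigma^2I}$. Putting one derivative on the first factor and $j-1$ on the second gives (i). The density of $G_{V_t}$ satisfies the equation in (ii), as its Fourier transform shows, and we convolve this equation with $\phi$. $\square$

## 1. Abstract theorem.

We write $x^{(\alpha)}$ for the coordinates of a vector $x$, and $\operatorname{Var}$ for the covariance matrix.

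THEOREM 1.1 ([10]). *Let $(X_k)_{k\ge0}$ be a stationary sequence of bounded centered random vectors in $\mathbb R^d$. Let $C\ge1$ and $M\ge\max(1,\|X_0\|_\infty)$, let $r\ge0$ be an integer, and let the numbers $\varphi_{p,l}\in[0,1]$ satisfy*

$$\sum_{p\ge1}p\rho_p<\infty,\qquad\text{where }\rho_p:=\max_{0\le l\le p/(r+1)}\varphi_{p,l}.$$

*Assume that*

$$\begin{aligned}&\big|\operatorname{Cov}\big(F(S_{i-1},X_i,X_j,X_k),\,(X^{(i_1)}_{k+p})^a(X^{(i_2)}_{k+p+q})^b(X^{(i_3)}_{k+p+l})^c\big)\big|\\&\qquad\le C(\|F\|_\infty+\|DF\|_\infty)\,\varphi_{p,l}\end{aligned}\tag{1}$$

*for all integers $1\le i\le j\le k$, $p\ge0$ and $0\le q\le l$, all integers $a,b,c\ge0$ with $1\le a+b+c\le3$, all $i_1,i_2,i_3\in\{1,\dots,d\}$, and every bounded differentiable $F:\mathbb R^d\times([-M,M]^d)^3\to\mathbb R$ with bounded differential.*

*Then $\Sigma^2:=\lim_n\frac1n\operatorname{Var}(S_n)$ exists. When $\Sigma^2=0$, we have $\sup_n\mathbb E|S_n|^2<\infty$. When $\Sigma^2\ne0$, the vectors $S_n/\sqrt n$ converge in distribution to a centered Gaussian vector $N$ with covariance $\Sigma^2$, and there is a constant $K_1$ such that*

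$$\Big|\mathbb E\Big[\phi\Big(\frac{S_n}{\sqrt n}\Big)\Big]-\mathbb E[\phi(N)]\Big|\le\frac{K_1L_\phi}{\sqrt n}$$

*for all $n\ge1$ and all Lipschitz functions $\phi:\mathbb R^d\to\mathbb R$.*

As in [10], the matrix $\Sigma^2$ may be singular and $(\rho_p)$ need not be monotone.

## 2. Proof of Theorem 1.1.

The symbol $\lesssim$ denotes an inequality up to a factor that depends only on the process and on the data in the theorem. For real $t>0$, put

$$X(t):=X_{\lceil t\rceil},\qquad S(t):=\int_0^tX(u)\,du,\qquad S(0):=0.$$

Thus $S(n)=S_n$. We also set $X^{(0)}(t):=1$, $\|g\|_{C^1}:=\|g\|_\infty+\|Dg\|_\infty$ and $R:=2(r+1)$. We first rewrite (1) for real times.

LEMMA 2.1. *There is a function $\theta\ge0$ with $\int_0^\infty(1+x)\theta(x)\,dx<\infty$ and the following property. Let $1\le j\le m\le3$ and $0<t_0\le\dots\le t_m$. Let $\xi_i=X^{(\alpha_i)}(t_i)$ with $0\le\alpha_i\le d$, and let $\|g\|_{C^1}\le1$. If $t_j-t_{j-1}\ge R(t_m-t_j)$, then*

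$$\big|\operatorname{Cov}\big(g(S(t_0))\,\xi_0\cdots\xi_{j-1},\ \xi_j\cdots\xi_m\big)\big|\lesssim\theta(t_j-t_{j-1}).\tag{2}$$

PROOF. Take $\theta(x):=1$ for $x<R+2$, and $\theta(x):=\rho_{\lfloor x\rfloor}+\rho_{\lfloor x\rfloor+1}$ otherwise. Since the variables are bounded, we may assume $x:=t_j-t_{j-1}\ge R+2$. Put $k_i:=\lceil t_i\rceil$, $p:=k_j-k_{j-1}$ and $l:=k_m-k_j$. Then $p\in\{\lfloor x\rfloor,\lfloor x\rfloor+1\}$ and

$$(r+1)l\le(r+1)\Big(\frac xR+1\Big)\le x-1\le p,$$

so $\varphi_{p,l}\le\theta(x)$.

We have $S(t_0)=S_{k_0-1}+(t_0-k_0+1)X_{k_0}$. Hence the first argument in (2) is a function of $(S_{k_0-1},X_{k_0},\dots,X_{k_{j-1}})$ with $C^1$ norm $\lesssim1$. The second is either constant or a monomial as in (1). Now apply (1), repeating indices when a block contains fewer than three. $\square$

Next we study the covariance. By (1), the matrices $c_p:=(\mathbb E[X_1^{(\alpha)}X_{1+p}^{(\beta)}])_{\alpha,\beta=1}^d$ satisfy $\|c_p\|\lesssim\rho_p$. With $\Sigma^2:=c_0+\sum_{p\ge1}(c_p+c_p^{\mathsf T})$, stationarity gives

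$$\operatorname{Var}(S_n)=n\Sigma^2-\sum_{p\ge1}\min(p,n)(c_p+c_p^{\mathsf T})=n\Sigma^2+O(1).$$

This proves that the limit exists and settles the case $\Sigma^2=0$. Moreover, $S(T)-S(t)$ differs from $S_{\lceil T\rceil}-S_{\lceil t\rceil}$ by two terms of the form $aX_k$ with $|a|\le1$. Since $\sum_p\|c_p\|<\infty$, there is therefore a constant $K_0$ such that, in operator norm,

$$\|\operatorname{Var}(S(T)-S(t))-(T-t)\Sigma^2\|\le K_0\qquad(0\le t\le T).\tag{3}$$

Suppose now that $\Sigma^2$ has rank $d'\ge1$. Choose a linear map $\Lambda:\mathbb R^d\to\mathbb R^{d'}$ with kernel $\ker\Sigma^2$ and with $\Lambda\Sigma^2\Lambda^{\mathsf T}=I$. By (3), the orthogonal projection of $S_n$ on $\ker\Sigma^2$ is bounded in $L^2$. As $\Lambda$ is invertible on the range of $\Sigma^2$, we get

$$\kappa(S_n,\sqrt nN)\lesssim1+\kappa(\Lambda S_n,\sqrt n\Lambda N).$$

From now on we use only that the sequence is bounded, centered, and satisfies (2) and (3). By multilinearity these properties pass to $(\Lambda X_k)$. So we may assume $\Sigma^2=I$.

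Define the finite nondecreasing function

$$\delta(T):=\sup_{0\le v\le T}\kappa(S(v),\sqrt vN).$$

PROPOSITION 2.2. *There is a constant $K\ge1$ such that, for all $T>0$ and $\varepsilon\ge1$,*

$$\kappa(S(T),\sqrt TN)\le K\Big(\varepsilon+\frac{\delta(T)}\varepsilon\Big).$$

This implies the theorem. Take $\varepsilon=2K$ and apply the proposition at all times up to $T$. We get $\delta(T)\le2K^2+\delta(T)/2$, hence $\delta(T)\le4K^2$ for all $T$. Dividing by $\sqrt n$ gives the stated rate, and therefore the convergence in distribution.

It remains to prove Proposition 2.2.

### 2.1. *Estimation of centered moments.*

Write $Z^\circ:=Z-\mathbb E[Z]$.

LEMMA 2.1.1. *Fix $m\in\{2,3\}$, $t>0$, $\lambda\ge0$, indices $\alpha_0,\dots,\alpha_m\in\{0,\dots,d\}$, and $g$ with $\|g\|_{C^1}\le1$. For $0<t_0<\dots<t_m=t$, put $\xi_i:=X^{(\alpha_i)}(t_i)$ and*

$$\mu:=\mathbb E\big[g(S(t_0))\,\xi_0\,\big(\xi_1\cdots(\xi_{m-1}\xi_m^\circ)^\circ\cdots\big)^\circ\big].$$

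*Then*

$$\int_{0<t_0<\dots<t_{m-1}<t}e^{-\lambda(t-t_0)}|\mu|\,dt_0\cdots dt_{m-1}\lesssim\int_0^\infty x^{m-1}e^{-\lambda x}\theta(x)\,dx.$$

PROOF. Put $x_i:=t_i-t_{i-1}$, and let $j$ be the first index with $x_j\ge R(t-t_j)$. It exists because $m$ qualifies. For $1\le i<j$ we have $t-t_{i-1}\le(R+1)(t-t_i)$, while $t-t_{j-1}\le2x_j$. Hence

$$x_j\le t-t_0\le(R+1)^3x_j.\tag{4}$$

We claim that $|\mu|\lesssim\theta(x_j)$. Set $Z_0:=g(S(t_0))\xi_0$ and $Z_i:=\xi_i$ for $i\ge1$. Define $W_m:=Z_m$ and $W_i:=Z_iW_{i+1}^\circ$, so that $\mu=\mathbb E[Z_0W_1^\circ]$. We show, for $i=j,j-1,\dots,1$, that

$$|\mathbb E[PW_i^\circ]|\lesssim\theta(x_j)\quad\text{for every subproduct }P\text{ of }Z_0\cdots Z_{i-1}.$$

For $i=j$, the left side is $|\operatorname{Cov}(P,W_j)|$. The variable $W_j$ is a linear combination of the products $Z_j\cdots Z_k$, $j\le k\le m$, with bounded deterministic coefficients. So (2) applies, with the missing factors replaced by 1. The step from $i+1$ to $i$ follows from

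$$\mathbb E[PW_i^\circ]=\mathbb E[PZ_iW_{i+1}^\circ]-\mathbb E[P]\,\mathbb E[Z_iW_{i+1}^\circ].$$

This proves the claim.

Finally, integrate in the variables $x_1,\dots,x_m$, splitting the domain according to $j$. By (4), when $x_j=x$, the exponential is at most $e^{-\lambda x}$ and the other $m-1$ variables lie in $[0,(R+1)^3x]$. $\square$

### 2.2. *An exact decomposition.*

Fix $T>0$, $\varepsilon\ge1$, and $\phi$ with $L_\phi\le1$. No implicit constant will depend on them.

NOTATION 2.2.1. For $0\le t\le T$, set

$$V_t:=\varepsilon^2I+\operatorname{Var}(S(T)-S(t)),\qquad f_t:=\phi_{V_t},\qquad s_t:=\sqrt{\varepsilon^2+T-t}.$$

By a *random operator* we mean a polynomial $H$ in $\partial_1,\dots,\partial_d$ whose coefficients are bounded random variables. These coefficients do not depend on the space variable. Taking their expectations gives an operator $\overline H$, and we put $H^\circ:=H-\overline H$. The expression $Hf(S(t))$ stands for the function $Hf$ evaluated at $S(t)$. We set

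$$B_t:=\sum_{\alpha=1}^dX^{(\alpha)}(t)\,\partial_\alpha,\qquad\Gamma_{u,t}:=\overline{B_uB_t},\qquad\Gamma_{v,u,t}:=\overline{B_vB_uB_t}.$$

We have $V_t\ge I$ and, by (3), $V_t\ge(s_t^2-K_0)I$. Thus $V_t\ge s_t^2I/(1+K_0)$, and Lemma 0.1(i) gives

$$\|D^jf_t\|_\infty\lesssim s_t^{1-j}\qquad(1\le j\le5).\tag{5}$$

The path $u\mapsto V_u$ is continuous and piecewise polynomial, with

$$(V_u-\varepsilon^2I)_{\alpha\beta}=\int_u^T\!\!\int_u^T\mathbb E[X^{(\alpha)}(v)X^{(\beta)}(t)]\,dv\,dt.$$

So Lemma 0.1(ii) gives, for noninteger $u$,

$$\frac{d}{du}f_u=-\int_u^T\Gamma_{u,t}f_u\,dt.\tag{6}$$

Apply the chain rule to $t\mapsto f_t(S(t))$ and take expectations. Here and below, Fubini's theorem applies because the integrands are bounded. We obtain

$$\mathbb E[f_T(S(T))]-f_0(0)=\int_0^T\Delta(t)\,dt,\tag{7}$$

where

$$\Delta(t):=\mathbb E[B_tf_t(S(t))]-\int_0^t\mathbb E[\Gamma_{u,t}f_u(S(u))]\,du.$$

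LEMMA 2.2.2. *Fix $t\in(0,T)$. Write $s:=s_t$, $A_u:=B_u+\frac1s$ and $h(y):=(1+y)e^{-y}$. Then $\Delta(t)=\Delta_2+\Delta_3+\Delta_4$, where*

$$\begin{aligned}\Delta_2&:=\int_0^t\mathbb E\Big[\Gamma_{u,t}\Big(h\big(\tfrac{t-u}s\big)f_t-f_u\Big)(S(u))\Big]\,du,\\[2pt]\Delta_3&:=\int_{0<v<u<t}e^{-(t-v)/s}\,\mathbb E[\Gamma_{v,u,t}f_t(S(v))]\,dv\,du,\\[2pt]\Delta_4&:=\int_{0<w<v<u<t}e^{-(t-w)/s}\,\mathbb E\big[A_w\big(A_v(A_uB_t)^\circ\big)^\circ f_t(S(w))\big]\,dw\,dv\,du.\end{aligned}$$

PROOF. Let $H$ be a random operator. The derivative of $v\mapsto e^{v/s}H^\circ f_t(S(v))$ is $e^{v/s}A_vH^\circ f_t(S(v))$. The value at $v=0$ has mean zero, since $S(0)=0$ is deterministic. Therefore, for every $u\ge0$,

$$\mathbb E[Hf_t(S(u))]=\mathbb E[\overline Hf_t(S(u))]+\int_0^ue^{-(u-v)/s}\,\mathbb E[A_vH^\circ f_t(S(v))]\,dv.\tag{8}$$

Apply (8) to $B_t$ at time $t$, then to $A_uB_t$ at time $u$, and then to $A_v(A_uB_t)^\circ$ at time $v$. Since $A_v^\circ=B_v$, the means of these three operators are

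$$0,\qquad\Gamma_{u,t},\qquad\overline{B_vA_uB_t}=\Gamma_{v,u,t}+\tfrac1s\Gamma_{v,t}.$$

It follows that

$$\begin{aligned}\mathbb E[B_tf_t(S(t))]={}&\int_0^te^{-(t-u)/s}\,\mathbb E[\Gamma_{u,t}f_t(S(u))]\,du\\&+\int_0^t\frac{t-v}s\,e^{-(t-v)/s}\,\mathbb E[\Gamma_{v,t}f_t(S(v))]\,dv+\Delta_3+\Delta_4.\end{aligned}$$

The factor $t-v$ comes from integrating over $u\in(v,t)$. After renaming $v$ as $u$, the weights in the two integrals add up to $h((t-u)/s)$. $\square$

### 2.3. *Estimation of the three terms.*

We keep the notation of Lemma 2.2.2 and put

$$\omega(s):=\frac1s\int_0^\infty\min\Big(1,\frac{x^2}{s^2}\Big)\theta(x)\,dx.$$

2.3.1. *Control of $\Delta_2$.* By (2), the coefficients of $\Gamma_{u,t}$ are $O(\theta(t-u))$. Hence (5) and (6) give $\|\frac d{du}D^2f_u\|_\infty\lesssim s_u^{-3}\le s^{-3}$ for $u\le t$, and so

$$\|D^2f_t-D^2f_u\|_\infty\lesssim(t-u)s^{-3}.$$

Moreover, $\|D^2f_t\|_\infty\lesssim s^{-1}$ and $0\le1-h(y)\le\min(1,y^2)$ for $y\ge0$. Therefore

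$$|\Delta_2|\lesssim\int_0^\infty\Big(\frac{1-h(x/s)}s+\frac x{s^3}\Big)\theta(x)\,dx\lesssim\omega(s)+\frac1{s^3}.\tag{9}$$

2.3.2. *Control of $\Delta_3$.* Let $\partial^\gamma$ be a partial derivative of order three. By (5), the Lipschitz constant of $\partial^\gamma f_t$ is $O(s^{-3})$. By Lemma 0.1(i),

$$|\mathbb E[\partial^\gamma f_t(\sqrt vN)]|=|\partial^\gamma\phi_{V_t+vI}(0)|\lesssim\frac1{s^2+v}.$$

Since $s\ge1$, we also have $T\le(s^2+v)+(t-v)\le(s^2+v)e^{(t-v)/s}$ for $0\le v\le t$. The definition of $\delta$ now gives

$$e^{-(t-v)/s}\,|\mathbb E[\partial^\gamma f_t(S(v))]|\lesssim\frac1T+\frac{\delta(T)}{s^3}.$$

Because $X$ is centered, each coefficient of $\Gamma_{v,u,t}$ is a sum of centered moments $\mu$ with $m=2$ and $g=1$. By Lemma 2.1.1 with $\lambda=0$, the integral of its absolute value over $0<v<u<t$ is $O(1)$. Thus

$$|\Delta_3|\lesssim\frac1T+\frac{\delta(T)}{s^3}.\tag{10}$$

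2.3.3. *Control of $\Delta_4$.* Let $\partial_0$ denote multiplication by $\frac1s$, so that $A_u=\sum_{\alpha=0}^dX^{(\alpha)}(u)\partial_\alpha$. The expectation in $\Delta_4$ is then a sum of $d(d+1)^3$ centered moments $\mu$, with $m=3$, times $(w,v,u,t)$, and

$$g=\partial_{\alpha_0}\partial_{\alpha_1}\partial_{\alpha_2}\partial_{\alpha_3}f_t,\qquad\alpha_3\ne0.$$

If exactly $j\ge1$ of the four indices are nonzero, (5) gives $\|g\|_{C^1}\lesssim s^{j-4}(s^{1-j}+s^{-j})\lesssim s^{-3}$. Lemma 2.1.1 with $\lambda=\frac1s$ and the inequality $y^2e^{-y}\le\min(1,y^2)$ yield

$$|\Delta_4|\lesssim\frac1{s^3}\int_0^\infty x^2e^{-x/s}\theta(x)\,dx\le\omega(s).\tag{11}$$

### 2.4. *End of the proof of Proposition 2.2.*

Insert (9), (10) and (11) in (7), and change variables to $s=s_t$, for which $dt=-2s\,ds$ and $s\ge\varepsilon$. Since $\int_0^\infty\min(1,x^2/s^2)\,ds=2x$, we get

$$\begin{aligned}|\mathbb E[f_T(S(T))]-f_0(0)|&\lesssim1+(1+\delta(T))\int_\varepsilon^\infty\frac{ds}{s^2}+\int_0^\infty s\,\omega(s)\,ds\\&=1+\frac{1+\delta(T)}\varepsilon+2\int_0^\infty x\theta(x)\,dx\\&\lesssim1+\frac{\delta(T)}\varepsilon.\end{aligned}$$

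It remains to remove the smoothing. As $V_T=\varepsilon^2I$,

$$|\mathbb E[\phi(S(T))]-\mathbb E[f_T(S(T))]|\le\varepsilon\,\mathbb E|N|.$$

By (3), the eigenvalues of $V_0$ lie within $\varepsilon^2+K_0$ of $T$. Their square roots therefore lie within $\sqrt{\varepsilon^2+K_0}$ of $\sqrt T$, and

$$|f_0(0)-\mathbb E[\phi(\sqrt TN)]|\le\mathbb E|(V_0^{1/2}-\sqrt T\,I)N|\lesssim\varepsilon.$$

Adding these three bounds and taking the supremum over $\phi$ proves Proposition 2.2, and with it Theorem 1.1. $\square$
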